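\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\head}[1]{\medbreak\noindent{\bf #1}}

\begin{document}

\title{Higher Order Index Invariants of Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{virtual knot, affine index polynomial, Vassiliev invariant, weight system, covering space.}
\subjclass[2020]{57K12, 57K16}

\begin{abstract}
The affine index polynomial is a Vassiliev invariant of virtual knots of order one. This paper reaches higher orders by replacing the integer weight of a crossing with a group attached to a set of crossings. We construct universal rational Vassiliev invariants of virtual knots in orders two and three. In every order we split the theory by genus, prove that all classical Vassiliev invariants extend to virtual knots, and integrate the weight systems that are supported on rigid diagrams.
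\end{abstract}

\maketitle

\section{Introduction}

This paper extends the affine index polynomial of L. H. Kauffman \cite{Affine} to invariants of higher order. That polynomial, a close relative of invariants of A. Henrich \cite{Henrich} and of Z. Cheng and H. Gao \cite{Cheng,ChengGao}, is
$$P_K(t)=\sum_c sgn(c)\,(t^{W_{sgn(c)}(c)}-1),$$
where the weights $W_+(c)=-W_-(c)$ are read from an integer labeling of the flat diagram under $K$. The main theorem of \cite{Affine} is that $P_K$ is an invariant of virtual knots. Switching a crossing $c$ changes $P_K$ by
\begin{equation}\label{skein}
P_{K_+}-P_{K_-}=t^{W_+(c)}+t^{-W_+(c)}-2.
\end{equation}
The right side depends only on the flat diagram. So $P_K$, and every coefficient of $P_K(e^x)$, is a Vassiliev invariant of order at most one in the sense of \cite{VKT}. We use that sense throughout.

Thus $P_K$ integrates one particular function on flat virtual knots with one double point. Henrich's gluing invariant \cite{Henrich} is universal in order one, and there are analogues for long and framed knots \cite{Petit} and for knotoids \cite{Ding}. In higher orders many particular invariants are known, for example \cite{Chrisman,ChrismanDye,SatohWada}, but to our knowledge no universal one. For rotational virtual knots, Moltmaker and Kauffman \cite{MK} develop weight systems and draw consequences from the assumption that a universal invariant exists.

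Let $\cA_n$ be the rational vector space spanned by flat virtual knots with $n$ double points, modulo the one-term and four-term relations.

\head{Theorem A.} {\it For $n\le 3$ there is an invariant $Z_n$ of virtual knots, of order at most $n$ and with values in $\cA_n$, such that $Z_n(K)=[K]$ whenever $K$ has $n$ double points. The rational Vassiliev invariants of order at most three are exactly the sums $\sum_{n=0}^3\omega_n\circ Z_n$ with $\omega_n:\cA_n\to\QQ$ linear, and the $\omega_n$ are unique.}
\medbreak

The polynomial $P_K$ is a linear function of $Z_0$ and $Z_1$. The invariants $Z_2$ and $Z_3$ specialize to affine index invariants of orders two and three.

The other two theorems hold in all orders. Let $V$ be the free abelian group on virtual knots, and let $V_g$ be spanned by the diagrams on the closed surface $\Sigma_g$ of genus $g$. Let $F_nV$ be spanned by the diagrams with $n$ double points, and $F_nV_g$ by those among them that lie on $\Sigma_g$.

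\head{Theorem B.} {\it There are explicit homomorphisms $R_g:V\to V_g$, equal to the identity on $V_g$, with $R_g(F_nV)=F_nV_g$ for all $n$ and $g$. Hence, with $V_{-1}=0$,
$$V/F_{n+1}V\;\cong\;\bigoplus_{g\ge0}V_g/(V_{g-1}+F_{n+1}V_g).$$
Every Vassiliev invariant of classical knots, with values in any abelian group, extends to a Vassiliev invariant of virtual knots of the same order.}
\medbreak

The last sentence is the counterpart, for Kauffman's filtration, of the extension conjecture of Goussarov, Polyak and Viro \cite{GPV}. Their conjecture concerns long knots and a stricter notion of finite type, and we do not prove it.

Filling and rigid diagrams are defined in sections 3 and 7. For example, a diagram on $\Sigma_g$ with $n\le 2g-2$ double points is rigid if its underlying curve fills $\Sigma_g$.

\head{Theorem C.} {\it Fix any $n$. For each $g\ge0$ let $\omega_g$ be a weight system of order $n$ on $\Sigma_g$ that is invariant under the mapping class group. Suppose that, for $g\ge1$, $\omega_g$ vanishes on the diagrams that are not rigid. Then there is an invariant of virtual knots of order at most $n$ that agrees with $\omega_g$ on the filling diagrams with $n$ double points on $\Sigma_g$, for every $g$.}
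\medbreak

The statement one would most like is Theorem A for all $n$. We neither prove nor disprove it for $n\ge4$.

Our main tool is an inclusion--exclusion sum of lifts of a knot to covering surfaces. The idea of erasing crossings by lifting is due to Turaev \cite{Turaev}, and Manturov \cite{Manturov} used it to project virtual knots to classical knots. What we add is a linear combination of lifts that respects the Vassiliev filtration. We rely on Kuperberg's theorem \cite{Kuperberg} and on the Kontsevich integral for surfaces with boundary \cite{AMR,Lieberum}. A version of that integral for closed surfaces is proposed in the preprint \cite{AM}, which we do not use.

Section 2 collects the background. Section 3 defines the sum of lifts, and section 4 proves its invariance and Theorem B. Section 5 gives examples. Theorems A and C are proved in sections 6 and 7.

\section{Recollection of Virtual Knots and Vassiliev Invariants}

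Knots are oriented. A {\it surface} $\Sigma$ is the interior of a compact connected oriented surface, and may be closed. Homeomorphisms and embeddings of surfaces preserve orientation. We write $M_g$ for the mapping class group of $\Sigma_g$. A curve is {\it essential} if it is not null-homotopic.

Let $\cK(\Sigma)$ be the free abelian group on isotopy classes of knots in $\Sigma\times I$. An {\it $n$-singular diagram} on $\Sigma$ has $n$ double points besides its ordinary crossings. It stands for the element of $\cK(\Sigma)$ obtained by applying the rule $K_\times=K_+-K_-$ at each double point. These elements span a subgroup $F_n$. An {\it invariant} is a homomorphism defined on $\cK(\Sigma)$, and it has {\it order $\le n$} if it vanishes on $F_{n+1}$. Its restriction to $n$-singular diagrams is then its {\it symbol}. An invariant of negative order is zero. The same words apply to $V$.

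Every diagram on a surface determines a virtual diagram, and every virtual diagram comes from a closed surface \cite{VKT,CKS}. The groups $V_g$ and $F_nV_g$ are the images of $\cK(\Sigma_g)$ and its subgroup $F_n$. They increase with $g$, and their unions are $V$ and $F_nV$. If a diagram on $\Sigma_g$ misses an essential simple closed curve, then surgery on that curve shows that the same virtual diagram can be drawn on $\Sigma_{g-1}$. A knot in $\Sigma_g\times I$ is {\it reducible} if it has such a diagram.

\head{Kuperberg's Theorem} \cite{Kuperberg}. {\it Every virtual knot has exactly one irreducible representative, up to isotopy and homeomorphism of the surface.}
\medbreak

So a knot in $\Sigma_g\times I$ represents an element of $V_{g-1}$ if and only if it is reducible, and $V_0$ is free on the classical knots.

\subsection{Weight Systems.}
An $n$-singular diagram gives a map $\Gamma\to\Sigma$, where $\Gamma$ is an oriented circle with $n$ pairs of points identified. The homotopy class of this map, up to reparametrization of the oriented circle, is its {\it chord diagram}. Every chord diagram occurs. Two singular diagrams with the same chord diagram are related by isotopy and crossing changes, and so they agree modulo $F_{n+1}$; see \cite[\S3]{Lieberum}.

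A {\it weight system} of order $n$ on $\Sigma$ is a function on chord diagrams with $n$ chords, with values in a rational vector space, that satisfies two relations.
\begin{enumerate}
\item[(1T)] It vanishes if an edge of $\Gamma$ joins a double point to itself and is null-homotopic in $\Sigma$.
\item[(4T)] It vanishes on the usual four-term sums, obtained by separating a triple point into two double points.
\end{enumerate}
The four terms in (4T) have the same underlying loop and the same image of $\pi_1\Gamma$ in $\pi_1\Sigma$. Symbols satisfy both relations.

\head{The Kontsevich Theorem for Surfaces} (\cite{AMR}, \cite[\S4, Theorem 1]{Lieberum}). {\it If $\Sigma$ is not closed, every weight system of order $n$ on $\Sigma$ is the symbol of an invariant of order $\le n$.}
\medbreak

This also covers the sphere, whose knots and chord diagrams are those of the plane.

A {\it virtual weight system} is a linear map defined on $\cA_n$. In other words, it is a function on $n$-singular virtual knots that is unchanged by crossing changes and induces a weight system on each $\Sigma_g$. The induced weight system is $M_g$-invariant.

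\subsection{Subsurface Groups.}
Suppose that $\pi=\pi_1\Sigma$ is non-trivial, and let $\pi$ act on the universal cover $\tilde\Sigma$. For $H\subset\pi$ put $\Sigma_H=H\backslash\tilde\Sigma$. A {\it subsurface group} is a proper subgroup of $\pi$ that is conjugate to $\pi_1S$ for some compact connected $\pi_1$-injective subsurface $S$. The trivial group is one. We shall use this standard consequence of the theorems of Baer and Epstein \cite{Epstein}.
\begin{enumerate}
\item[(E)] Homotopic $\pi_1$-injective embeddings in $\Sigma$ of a compact connected surface with boundary are isotopic.
\end{enumerate}

If $H=\pi_1S$ is a subsurface group, then $S$ lifts homeomorphically to $\Sigma_H$, and the rest of $\Sigma_H$ consists of collars. Shrinking $\Sigma_H$ into this copy of $S$ and projecting gives an embedding
$$j_H:\Sigma_H\longrightarrow\Sigma$$
that is homotopic to the covering map. By (E), its restriction to any compact core is unique up to isotopy.

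\head{Lemma 1.} {\it The intersection of two subsurface groups is a subsurface group.}

\head{Proof.} Give $\Sigma$ a complete metric that is flat, or hyperbolic without cusps. A {\it region} is a component of the complement in $\tilde\Sigma$ of the preimage of a simple closed geodesic. Regions are convex.

Every non-trivial subsurface group $\pi_1S$ is a finite intersection of stabilizers of regions. If $S$ is an annulus, use the two regions beside a lift of its core geodesic. Otherwise straighten $\partial S$, and for each boundary geodesic use the region containing a chosen lift of the interior of $S$. So it suffices to show that every finite intersection of stabilizers of regions is the group of a subsurface.

The stabilizer of a region $U$ is closed under taking roots. This is clear in the flat case. In the hyperbolic case, if $\gamma^k\ne1$ preserves $U$, then the axis of $\gamma$ lies in $U$ or is a boundary line of $U$. Since $\gamma$ preserves its axis and each side of it, $\gamma$ preserves $U$.

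We now show by induction that each finite intersection is of one of three kinds: trivial, the stabilizer of a lift of a simple closed geodesic, or the stabilizer of a non-empty finite intersection $U$ of regions. These are the groups of a disc, of an annulus, and of the component covered by $U$ of the complement of finitely many closed geodesics.

Intersect such a group with the stabilizer of one more region $U'$. A group of the first two kinds is unchanged or becomes trivial, by closure under roots. For the third kind, if $U\cap U'$ is non-empty we obtain its stabilizer. If it is empty, a unique boundary line of $U'$ separates $U$ from $U'$, and the intersection of the groups preserves that line. Being closed under roots, it is of one of the first two kinds. //

\section{The Sum of Lifts}

Let $K$ be a diagram on a surface $\Sigma$ with $\pi\ne1$, and let $C$ be its set of crossings, including any double points. Lift its curve to $\kappa:\mathbb R\to\tilde\Sigma$, so that $\kappa(t+1)=w\kappa(t)$ with $w\in\pi$. A crossing $c$ with parameters $0\le s<t<1$ determines $h_c\in\pi$ by $\kappa(t)=h_c\kappa(s)$.

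The element $h_c$ is represented by one of the two loops at $c$. The labeling in \cite{Affine} counts the signed crossings along this loop, so the weight is an intersection number:
\begin{equation}\label{weight}
W_+(c)=\pm\, h_c\cdot w.
\end{equation}
We keep more information than this integer.

\head{Definition.} The {\it index group} of a set $B\subset C$ is
$$H(B)=\langle\, w,\ h_c\ (c\in B)\,\rangle.$$
It is the image of $\pi_1\Gamma$ when the crossings in $B$ are taken as the double points. A change of lift conjugates $w$ and all the groups $H(B)$ simultaneously.

A subgroup of $\pi$ {\it fills} if it lies in no subsurface group. A singular diagram with set of double points $A$, or its chord diagram, {\it fills} if $H(A)$ does. On the sphere we declare that every diagram fills. A diagram is {\it small} if $H(C)\ne\pi$.
\medbreak

Let $N$ be the union of a regular neighborhood of the diagram with all discs bounded by its boundary curves. Then $N$ is $\pi_1$-injective and has group $H(C)$. So $H(C)$ is a subsurface group when $K$ is small. On a closed surface, a diagram is small exactly when it misses an essential simple closed curve.

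If $\omega$ is a weight system, let $\omega^{fill}$ agree with $\omega$ on filling diagrams and vanish on the others. This is again a weight system, because the terms of (4T) share one index group.

For a subgroup $H$ containing $w$, the curve $\kappa$ closes up in $\Sigma_H$ and defines a lift of $K$ to $\Sigma_H\times I$. The crossings of the lifted diagram correspond to the set
$$B_H=\{c\in C: h_c\in H\}.$$
When $H$ is a subsurface group, let $K^H$ be the image of this diagram under $j_H$. It is a small diagram on $\Sigma$, well defined up to isotopy. As a virtual diagram, it is $K$ with the crossings outside $B_H$ made virtual.

\head{Definition.} A list $H_1,\dots,H_r$ of subsurface groups containing $w$ is {\it adequate} for $K$ if each $H(B)$ that does not fill lies in some $H_i$. Such lists exist because $C$ is finite. Writing $H_J=\bigcap_{i\in J}H_i$, define
\begin{equation}\label{Q}
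Q(K)=\sum_{\emptyset\ne J\subset\{1,\dots,r\}}(-1)^{|J|+1}K^{H_J}\ \in\ \cK(\Sigma).
\end{equation}
The terms make sense by Lemma 1. If $\langle w\rangle$ fills, the sum is empty.

\section{Invariance of $Q(K)$}

We first check that $K^H$ depends only on which crossings survive.

\head{Lemma 2.} {\it Let $H,H'$ be subsurface groups containing $w$. If $B_H=C$, then $K^H$ is isotopic to $K$. If $B_H=B_{H'}$, then $K^H$ is isotopic to $K^{H'}$.}

\head{Proof.} If $B_H=C$, the inclusion of the subsurface $N$ of section 3 lifts to an embedding $\iota:N\to\Sigma_H$ carrying $K$ to its lift. The embedding $j_H\iota$ is homotopic to the inclusion, hence isotopic to it by (E). This proves the first statement.

For the second, compare both groups with $H\cap H'$, so that we may assume $H'\subset H$. Put $L=K^H$. The shrinking isotopy of $\Sigma_H$ carries the lift of $K$ to a lift of $L$. Lifting that isotopy to $\Sigma_{H'}$ shows that $L^{H'}$ is isotopic to $K^{H'}$. The crossings of $L$ are those in $B_H$, with the same elements $h_c$, and all of these lie in $H'$. By the first statement, $L^{H'}$ is isotopic to $L$. //

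\head{Proposition 1.} {\it Formula (\ref{Q}) defines an endomorphism $Q$ of $\cK(\Sigma)$. It commutes with homeomorphisms of $\Sigma$ and with switching all crossings. Moreover:
\begin{enumerate}
\item $Q(K)=K$ if $K$ is small. Hence $Q^2=Q$.
\item Let $K$ be $n$-singular. If $K$ fills, then $Q(K)=0$. Otherwise $Q(K)$ is a combination, with coefficients adding to $1$, of small $n$-singular diagrams that have the same chord diagram as $K$.
\item If $f$ has order $\le n$ and symbol $\omega$, then $f\circ(1-Q)$ has order $\le n$, has symbol $\omega^{fill}$, and vanishes on small diagrams.
\end{enumerate}}

\head{Proof.} Append a subsurface group $H$ containing $w$ to an adequate list. With $H_\emptyset=\pi$, the sum (\ref{Q}) changes by
$$\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}K^{H\cap H_J}.$$
The group $H(B_H)$ lies in $H$ and so does not fill. Thus $B_H\subset B_{H_i}$ for some $i$. By Lemma 2 the terms for $J$ and $J\cup\{i\}$ cancel whenever $i\notin J$. Two adequate lists can be concatenated, so $Q(K)$ is independent of the list. Conjugating the list shows that it is independent of the lift $\kappa$.

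Suppose that $K$ is isotopic to $K'$, and carry $\kappa$ along the isotopy. The element $w$ does not change. Choose one list that is adequate for both diagrams. The isotopy lifts to each $\Sigma_{H_J}\times I$, so the two sums agree term by term. Thus $Q$ is well defined, and the two symmetries follow from the definition.

If $K$ is small, the single group $H(C)$ is an adequate list, and Lemma 2 gives (1).

For (2), let $A$ be the set of double points. One list serves for all the resolutions of $K$. If some $c\in A$ is not in $B_H$, the two resolutions of $c$ have the same lifted diagram, and so the contributions of $H$ cancel. If $A\subset B_H$, they add up to the $n$-singular diagram $K^H$. This has the chord diagram of $K$, because $j_H$ is homotopic to the covering map. So only the non-empty subsets $J$ of $\{i:H(A)\subset H_i\}$ contribute. That set is empty exactly when $K$ fills, and otherwise the signs $(-1)^{|J|+1}$ add up to $1$.

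Statement (3) follows from (1) and from (2), applied to $n$ and to $n+1$. //

\head{Proof of Theorem B.} For $g\ge1$ define $r_g:V_g\to V_{g-1}$ as follows. Represent a virtual knot on $\Sigma_g$, apply $Q$, and regard the result as a combination of virtual knots. It lies in $V_{g-1}$ because its terms are small.

If the knot lies in $V_{g-1}$, every representative on $\Sigma_g$ is reducible and is therefore fixed by $Q$. If it does not, the representative is unique up to $M_g$, and $Q$ commutes with $M_g$. So $r_g$ is well defined and is the identity on $V_{g-1}$. By Proposition 1(2), $r_g(F_nV_g)\subset F_nV_{g-1}$.

For $h\ge g$ put $R_g=r_{g+1}r_{g+2}\cdots r_h$ on $V_h$. These maps are compatible as $h$ grows. They define a retraction $R_g:V\to V_g$ with $R_g(F_nV)=F_nV_g$. In particular, the maps
$$V_{g-1}/F_{n+1}V_{g-1}\longrightarrow V_g/F_{n+1}V_g$$
are split injections. Their direct limit is $V/F_{n+1}V$, which gives the direct sum. A classical invariant $v$ of order $n$ is extended by $v\circ R_0$. //
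\medbreak

The same retractions allow us to work on one surface at a time.

\head{Proposition 2.} {\it For each $g\ge0$ let $f_g$ be an $M_g$-invariant invariant of order $\le n$ on $\cK(\Sigma_g)$, all with values in one abelian group. There is an invariant $v$ of virtual knots, of order $\le n$, that agrees with $f_g$ on the filling $n$-singular diagrams on $\Sigma_g$ and restricts to $f_0$ on $V_0$. If the symbol of each $f_g$ is $\omega^{fill}$, for one virtual weight system $\omega$, then $v$ has symbol $\omega$.}

\head{Proof.} For $g\ge1$, the invariant $f_g\circ(1-Q)$ is $M_g$-invariant and vanishes on reducible knots. By Kuperberg's theorem it descends to a homomorphism $\bar f_g$ on $V_g$, which vanishes on $V_{g-1}+F_{n+1}V_g$. Put $\bar f_0=f_0$ and
$$v=\sum_{g\ge0}\bar f_g\circ R_g.$$
On $V_h$ the terms with $g>h$ vanish. So $v$ is well defined, and it has order $\le n$ by Theorem B. If $K$ is a filling singular diagram on $\Sigma_h$ with $h\ge1$, then $Q(K)=0$. The terms with $g<h$ then vanish as well, and $v(K)=f_h(K)$.

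A singular diagram that does not fill has the chord diagram of a small diagram, which can be drawn in lower genus. The last statement follows by induction on the genus. //

\section{Examples}

Write $K_B$ for the diagram $K$ with the crossings outside $B$ made virtual. On the torus, the subsurface groups are $0$ and the maximal cyclic subgroups of $\mathbb Z^2$.

\begin{enumerate}
\item Let $K$ lie on the torus with $w\ne0$. Just one subsurface group contains $w$. By (\ref{weight}), it contains $h_c$ exactly when $c$ has weight zero. Thus
$$R_0(K)=K_{\{c\,:\,W_+(c)=0\}}.$$
The classical part of $K$ retains precisely the crossings that contribute nothing to $P_K$.
\medbreak

\item Let $K$ lie on the torus with $w=0$, so that all weights vanish. Let $B_0$ be the set of crossings with $h_c=0$. Sort the other crossings into sets $B_1,\dots,B_r$ according to the line spanned by $h_c$. Then
$$R_0(K)=K_{B_0}+\sum_{i=1}^r\left(K_{B_0\cup B_i}-K_{B_0}\right).$$
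The first term is the lift of $K$ to the plane. By itself it is not an invariant of virtual knots. For instance, a trefoil can be drawn on the torus as a twisted Whitehead double of an essential simple closed curve, and then its lift to the plane is trivial.
\medbreak

\item If the curve under $K$ fills $\Sigma_g$, then $R_h(K)=0$ for all $h<g$.
\end{enumerate}

\section{Vassiliev Invariants of Orders Two and Three}

From here on, invariants take values in a rational vector space. Let $K^*$ be $K$ with all crossings switched. We say that $f$ has {\it parity $n$} if $f(K^*)=(-1)^nf(K)$ for all knots $K$. The first two parts of the next lemma are the familiar mirror symmetry argument. The third is the argument of \cite{Henrich,Affine}.

\head{Lemma 3.} {\it On any surface the following hold.
\begin{enumerate}
\item The symbol of an invariant of order $\le n$ is also the symbol of one with parity $n$.
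\item An invariant of order $\le n$, with parity $n$ and zero symbol, has order $\le n-2$.
\item For $k\le1$, a weight system $b$ of order $k$ is the symbol of a canonical invariant $\hat b$ of order $\le k$ and parity $k$.
\end{enumerate}}

\head{Proof.} If $K$ is $m$-singular, then $K^*\equiv(-1)^mK$ modulo $F_{m+1}$. For (1), use $\frac12(f(K)+(-1)^nf(K^*))$. For (2), the congruence with $m=n-1$ gives $f(K)=-f(K)$.

For (3), take $\hat b=b$ when $k=0$. When $k=1$ put
$$\hat b(K)=\frac12\sum_c sgn(c)\,b(K_c),$$
where $K_c$ has a double point in place of $c$. A first Reidemeister move adds a term that vanishes by (1T). A second move adds two terms with the same chord diagram and opposite signs. A third move permutes the terms. The symbol and parity can be read from the formula. //
\medbreak

Next we pass from punctured surfaces to closed ones. As in \cite{Kalfagianni,KL}, the obstruction lives on loops in a space of maps.

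\head{Lemma 4.} {\it Let $n\in\{2,3\}$ and $g\ge1$. Every weight system $\omega$ of order $n$ on $\Sigma=\Sigma_g$ is the symbol of an invariant of order $\le n$ and parity $n$.}

\head{Proof.} Put $k=n-2$. For each $p\in\Sigma$, choose an invariant $f_p$ on $\Sigma-p$, of order $\le n$ and parity $n$, whose symbol is the pullback of $\omega$. On $\Sigma-\{p,q\}$ the difference $f_p-f_q$ has order $\le k$, by Lemma 3. Call its symbol $c_{pq}$.

Let $\Gamma$ be a circle if $k=0$ and a figure eight if $k=1$. Let $X$ be the space of Lipschitz maps $\Gamma\to\Sigma$ with the uniform topology. No such map is onto, so $X$ is covered by the open sets $X_p$ of maps that miss $p$. Each $c_{pq}$ is a locally constant function on $X_p\cap X_q$, and $c_{pq}+c_{qr}=c_{pr}$. We claim that
\begin{equation}\label{cob}
c_{pq}=b_p-b_q
\end{equation}
for some locally constant functions $b_p$ on $X_p$.

The cocycle $c$ defines a covering of the locally path connected space $X$, and (\ref{cob}) holds if its holonomy vanishes. To compute the holonomy of a loop $x_t$, choose $0=t_0<\dots<t_m=1$ and points $p_i$ such that $x_t\in X_{p_i}$ for $t\in[t_{i-1},t_i]$. With $p_{m+1}=p_1$, the holonomy is
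$$\sum_{i=1}^m c_{p_ip_{i+1}}(x_{t_i}).$$
It vanishes if the loop stays in one $X_p$. It also vanishes if $x_t$ is the projection of a closed isotopy $K_t$ of $k$-singular knots. Indeed, the terms are then $f_{p_i}(K_{t_i})-f_{p_{i+1}}(K_{t_i})$, and they cancel because $f_{p_i}(K_{t_i})=f_{p_i}(K_{t_{i-1}})$.

Loops of these two kinds generate the fundamental group of each component of $X$. To see this, note that piecewise geodesic approximation makes $X$ weakly equivalent to the space of all continuous maps. Since $\Sigma$ is aspherical, evaluation at a point identifies $\pi_1(X,x)$ with the centralizer in $\pi$ of $H=x_*\pi_1\Gamma$ \cite{Gottlieb}. There are four cases.
\begin{itemize}
\item If $g=1$, take $x$ to be the projection of a singular knot. The centralizer is generated by translating that knot around the torus.
\item If $g\ge2$ and $H$ is not abelian, the centralizer is trivial.
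\item If $g\ge2$ and $H\ne1$ is abelian, the centralizer is a cyclic group $\langle\gamma\rangle$ containing $H$. Take $x$ to factor through a closed geodesic $S^1\to\Sigma$ representing $\gamma$. Rotation of $S^1$ gives a generator, and it misses a point of $\Sigma$.
\item If $g\ge2$ and $H=1$, take $x$ constant. Every element is obtained by moving $x$ around a smooth loop, which misses a point.
\end{itemize}
This proves (\ref{cob}).

When $k=0$, each $b_p$ is a weight system on $\Sigma-p$. When $k=1$ we make two adjustments, both preserving (\ref{cob}). First, average $b_p$ over the interchange of the two loops of $\Gamma$, so that it becomes a function of chord diagrams. Second, let $X'\subset X$ consist of the maps that are constant on the second loop. There $c_{pq}=0$ by (1T), so the $b_p$ fit together into a locally constant function on $X'$. This is a function $\beta(a)$ of the conjugacy class $a$ of the first loop. The components of $X$ are pairs of elements of $\pi$ up to simultaneous conjugation. Subtract from every $b_p$ the function that equals $\beta(a)$ on the components of $(a,1)$ and $(1,a)$ and vanishes on the others. Now $b_p$ satisfies (1T) on $\Sigma-p$.

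In both cases put $f'_p=f_p-\hat b_p$. The difference $f'_p-f'_q$ has order $\le k$, parity $k$ and zero symbol, so it vanishes by Lemma 3(2). We may therefore define $f(K)=f'_p(K)$ for any point $p$ missed by the diagram. An isotopy can be cut into short pieces that each miss a point, so $f$ is an invariant. It has the required order, parity and symbol. //
\medbreak

It remains to make this invariant symmetric under $M_g$.

\head{Lemma 5.} {\it For $g\ge1$, a filling chord diagram on $\Sigma_g$ has finite stabilizer in $M_g$.}

\head{Proof.} Let $H$ be its index group, with generators $h_1,\dots,h_m$. A subgroup of finite index in the stabilizer fixes the homotopy class of the map $\Gamma\to\Sigma_g$, and hence the conjugacy class of each element of $H$. On the torus $H$ has rank two, so this subgroup is trivial.

For $g\ge2$, consider the closed geodesics of the non-trivial elements among the $h_i$ and $h_ih_j$. Suppose that a simple closed geodesic $\delta$ crosses none of them transversely. Then all the $h_i$ and $h_ih_j$ have fixed vertices in the tree dual to the lifts of $\delta$. By Serre's lemma \cite[I.6.5]{Serre}, $H$ fixes a vertex. So $H$ lies in the group of a component of $\Sigma_g-\delta$, which is impossible.

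These finitely many geodesics therefore cross every simple closed geodesic. The total length of such a system is a proper function on Teichm\"uller space \cite{Kerckhoff,Bonahon}. Since $M_g$ acts properly discontinuously there, only finitely many mapping classes preserve this function. //

\head{Lemma 6.} {\it Let $n\le3$ and $g\ge1$. An $M_g$-invariant weight system $\omega=\omega^{fill}$ of order $n$ on $\Sigma_g$ is the symbol of an $M_g$-invariant invariant of order $\le n$.}

\head{Proof.} For $n\le1$ use $\hat\omega$. Otherwise put $k=n-2$, and let $\mathcal I$ be the set of invariants $f$ of order $\le n$, parity $n$ and symbol $\omega$ such that $f\circ Q=0$. It is non-empty by Lemma 4 and Proposition 1, and $M_g$ acts on it.

Let $\mathcal D$ be the set of filling chord diagrams with $k$ chords to which (1T) does not apply. For one $d$ in each $M_g$-orbit in $\mathcal D$, choose a singular diagram representing $d$. Let $e_d\in\cK(\Sigma_g)\otimes\QQ$ be its average over the stabilizer of $d$, which is finite by Lemma 5. Put $e_{\varphi d}=\varphi e_d$ for $\varphi\in M_g$. Note that $Q(e_d)=0$.

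We show that exactly one $f\in\mathcal I$ vanishes on all the $e_d$. Since $M_g$ permutes the $e_d$, that $f$ is $M_g$-invariant.

For existence, take any $f\in\mathcal I$. Put $b(d)=f(e_d)$ for $d\in\mathcal D$ and $b(d)=0$ otherwise. Since $k\le1$ there is no four-term relation to check, so $b$ is a weight system. Then $f-\hat b\circ(1-Q)$ lies in $\mathcal I$ and vanishes on every $e_d$.

For uniqueness, let $u$ be the difference of two solutions. It has order $\le k$ and parity $k$, by Lemma 3(2). Its symbol vanishes on $\mathcal D$, and hence on all filling diagrams. If a $k$-singular diagram $K$ does not fill, Proposition 1(2) gives $u(K)=u(Q(K))=0$. So the symbol of $u$ is zero, and $u=0$ by Lemma 3(2). //

\head{Proof of Theorem A.} Let $\omega$ be the identity map of $\cA_n$, regarded as a virtual weight system. For $g\ge1$ apply Lemma 6 to $\omega^{fill}$ on $\Sigma_g$. For $g=0$ apply the Kontsevich theorem. Proposition 2 assembles the results into an invariant $Z_n$ with symbol $\omega$.

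If $v$ has order $\le n\le3$, its symbol is a linear map $\omega_n$ on $\cA_n$. This is the only linear map for which $v-\omega_n\circ Z_n$ has order $\le n-1$. Induction completes the proof. //

\head{Remark.} Here is the specialization to affine weights. Orient each chord of a singular diagram. Label it by the intersection number of the whole curve with the loop traced from the tail of the chord to its head. By (\ref{weight}), the label is one of the weights $W_\pm(c)$.

Let $\cB_n$ be the rational span of ordinary chord diagrams with $n$ oriented chords labeled by integers, modulo three relations:
\begin{itemize}
\item reversing a chord negates its label;
\item a diagram is zero if a chord labeled $0$ has adjacent endpoints;
\item (4T) holds when the chords from site $i$ to site $j$ are labeled $a_j-a_i$, for any integers $a_1,a_2,a_3$.
\end{itemize}
Labeling defines a virtual weight system $\alpha_n:\cA_n\to\cB_n$. For $n=1$, sending the chord labeled $m$ to $t^m+t^{-m}-2$ turns $\alpha_1$ into the symbol (\ref{skein}) of $P_K$. So $P_K$ is a linear function of $Z_1$ plus an invariant of order zero. For $n=2,3$, the composite $\alpha_n\circ Z_n$ is an affine index invariant of order $n$, and it integrates every linear function on $\cB_n$.

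\section{Vassiliev Invariants of All Orders}

\head{Definition.} Let $g\ge1$. The {\it type} of a singular diagram on $\Sigma_g$, with set of double points $A$, is the pair $(H(A),w)$ up to simultaneous conjugation in $\pi$. A type $(H,w)$, or a diagram of that type, is {\it rigid} if $H$ fills, $H$ has infinite index in $\pi$, and the type has finite stabilizer in $M_g$.
\medbreak

The terms of (4T) have the same type. So a weight system remains a weight system when it is set to zero outside any chosen set of types.

\head{Proof of Theorem C.} By Proposition 2, it suffices to find for each $g$ an $M_g$-invariant invariant with symbol $\omega_g$. For $g=0$ this is the Kontsevich theorem. For $g=1$ there are no rigid types. Let $g\ge2$, and fix a rigid type $\tau=(H,w_0)$.

The surface $\Sigma_H$ is not closed. Define a weight system on it as follows. If a chord diagram has index group all of $H$, and its loop is conjugate in $H$ to $w_0$, take the value of $\omega_g$ on its projection to $\Sigma_g$. Otherwise take zero. Integrate this weight system by the Kontsevich theorem for $\Sigma_H$. Compose the result with $1-Q$ on $\Sigma_H$, and set it to zero on knots outside the homotopy class of $w_0$. By Proposition 1(3), we obtain an invariant $u$ of order $\le n$, with the same symbol, that vanishes on small diagrams.

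Let $K$ be a diagram on $\Sigma_g$, with $\kappa$ and $w$ as in section 3. For each coset $H\gamma$ with $\gamma w\gamma^{-1}\in H$, the curve $\gamma\kappa$ defines a lift $K_\gamma$ of $K$ to $\Sigma_H$. Put
$$f_\tau(K)=\sum_{H\gamma}u(K_\gamma).$$
Suppose that $u(K_\gamma)\ne0$, and let $B$ be the set of crossings that survive in $K_\gamma$. Since $K_\gamma$ is not small, $\gamma H(B)\gamma^{-1}=H$. Also $\gamma w\gamma^{-1}$ is conjugate to $w_0$ in $H$. Therefore
\begin{equation}\label{support}
f_\tau(K)=0\quad\text{unless $(H(B),w)$ has type $\tau$ for some $B\subset C$.}
\end{equation}
The group $H$ has finite index in its normalizer, since the quotient acts freely and properly on the compact convex core of $\Sigma_H$. So each $B$ accounts for finitely many cosets, and the sum is finite. It is an invariant, because isotopies lift.

Now let $K$ have a set $A$ of double points. The term for $H\gamma$ vanishes unless all of $A$ survives, and then it is the value of $u$ on a diagram with $|A|$ double points. Thus $f_\tau$ has order $\le n$. When $|A|=n$, the term equals $\omega_g(K)$ if $\gamma H(A)\gamma^{-1}=H$ and $\gamma w\gamma^{-1}$ is conjugate to $w_0$ in $H$, and it is zero otherwise. If $K$ is not of type $\tau$, there are no such cosets. If it is, their number is a positive integer that depends only on $\tau$. Divide $f_\tau$ by this integer. Its symbol is now $\omega_g$ on diagrams of type $\tau$ and zero on all others.

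Do this for one $\tau$ in each $M_g$-orbit of rigid types. Average $f_\tau$ over the finite stabilizer of $\tau$, and put $f_{\varphi\tau}=f_\tau\circ\varphi^{-1}$ for $\varphi\in M_g$. Property (\ref{support}) and the description of the symbol then hold for every rigid type. By (\ref{support}), the sum $\sum_\tau f_\tau$ has finitely many non-zero terms on each diagram. It is $M_g$-invariant, has order $\le n$, and has symbol $\omega_g$. //

\head{Remark.}
\begin{enumerate}
\item Suppose that the curve under an $n$-singular diagram fills $\Sigma_g$ and that $n\le2g-2$. The type has finite stabilizer by Lemma 5. The index group has $n+1<2g$ generators, so its index is infinite. Hence the diagram is rigid. Applying Theorem C to the rigid part of $\alpha_n$ gives, for every $n$, an invariant of order $\le n$ whose value on each such diagram is its chord diagram labeled by affine weights.
\medbreak

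\item Let $h$ be a filling curve on $\Sigma_g$, with $g\ge2$. The type $(\langle h\rangle,1)$ is rigid by Lemma 5. For $n\ge2$, every ordinary chord diagram with $n$ chords occurs with this type: take $w=1$ and $h_c=h$ at each double point. Use a non-zero classical weight system of order $n$ on the $M_g$-orbit of this type, and zero everywhere else. The resulting invariant has order exactly $n$, and with $f_0=0$ in Proposition 2 it vanishes on classical knots. Its symbol is non-zero on diagrams with $w=1$. It therefore proves non-classicality for some knots whose weights $W_\pm(c)$ are all zero.
\medbreak

\item To prove Theorem A for some $n\ge4$, it would suffice to prove Lemma 6 for that $n$. By the proof of Theorem C, only the filling types with finite index or with infinite stabilizer remain. The argument of section 6 does not reach them, because its correction terms have order $n-2$ and would then have to satisfy the four-term relation.
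\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AM} J. E. Andersen and J. Mattes, Configuration space integrals and universal Vassiliev invariants over closed surfaces, arXiv:q-alg/9704019.

\bibitem{AMR} J. E. Andersen, J. Mattes and N. Reshetikhin, Quantization of the algebra of chord diagrams, {\it Math. Proc. Cambridge Philos. Soc.} 124 (1998).

\bibitem{Bonahon} F. Bonahon, The geometry of Teichm\"uller space via geodesic currents, {\it Invent. Math.} 92 (1988).

\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, Stable equivalence of knots on surfaces and virtual knot cobordisms, {\it J. Knot Theory Ramifications} 11 (2002).

\bibitem{Cheng} Z. Cheng, A polynomial invariant of virtual knots, {\it Proc. Amer. Math. Soc.} 142 (2014).

\bibitem{ChengGao} Z. Cheng and H. Gao, A polynomial invariant of virtual links, {\it J. Knot Theory Ramifications} 22 (2013).

\bibitem{Chrisman} M. W. Chrisman, A lattice of finite-type invariants of virtual knots, arXiv:1303.7380.

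\bibitem{ChrismanDye} M. W. Chrisman and H. A. Dye, The three loop isotopy and framed isotopy invariants of virtual knots, {\it Topology Appl.} 173 (2014).

\bibitem{Ding} S. Ding, X. Jin, F. Lei, F. Li and A. Vesnin, Vassiliev invariants for virtual knotoids, arXiv:2511.20269.

\bibitem{Epstein} D. B. A. Epstein, Curves on 2-manifolds and isotopies, {\it Acta Math.} 115 (1966).

\bibitem{Gottlieb} D. H. Gottlieb, Covering transformations and universal fibrations, {\it Illinois J. Math.} 13 (1969).

\bibitem{GPV} M. Goussarov, M. Polyak and O. Viro, Finite-type invariants of classical and virtual knots, {\it Topology} 39 (2000).

\bibitem{Henrich} A. Henrich, A sequence of degree one Vassiliev invariants for virtual knots, {\it J. Knot Theory Ramifications} 19 (2010), arXiv:0803.0754.

\bibitem{Kalfagianni} E. Kalfagianni, Finite type invariants for knots in 3-manifolds, {\it Topology} 37 (1998).

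\bibitem{VKT} L. H. Kauffman, Virtual knot theory, {\it European J. Combin.} 20 (1999).

\bibitem{Affine} L. H. Kauffman, An affine index polynomial invariant of virtual knots, {\it J. Knot Theory Ramifications} 22 (2013), arXiv:1211.1601.

\bibitem{Kerckhoff} S. P. Kerckhoff, The Nielsen realization problem, {\it Ann. of Math.} 117 (1983).

\bibitem{KL} P. Kirk and C. Livingston, Type 1 knot invariants in 3-manifolds, {\it Pacific J. Math.} 183 (1998).

\bibitem{Kuperberg} G. Kuperberg, What is a virtual link?, {\it Algebr. Geom. Topol.} 3 (2003).

\bibitem{Lieberum} J. Lieberum, Universal Vassiliev invariants of links in coverings of 3-manifolds, {\it J. Knot Theory Ramifications} 13 (2004), arXiv:math/0105019.

\bibitem{Manturov} V. O. Manturov, Parity and projection from virtual knots to classical knots, {\it J. Knot Theory Ramifications} 22 (2013).

\bibitem{MK} W. Moltmaker and L. H. Kauffman, On Vassiliev invariants of virtual knots, arXiv:2208.10467.

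\bibitem{Petit} N. Petit, Finite-type invariants of long and framed virtual knots, arXiv:1610.03825.

\bibitem{SatohWada} S. Satoh and K. Wada, The $V_1$- and $V_2$-polynomials of a long virtual knot, arXiv:2601.15634.

\bibitem{Serre} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem{Turaev} V. Turaev, Virtual strings, {\it Ann. Inst. Fourier} 54 (2004).

\end{thebibliography}

\end{document}
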